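# Retracts of K[x,y]: a short self-contained proof of the Shpilrain–Yu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shpilrain and Yu proved that, in characteristic zero, a polynomial generating a retract of $K[x,y]$ has the form $x+yq$ in suitable coordinates. The difficulty of their proof lies in its appeal to the Abhyankar–Moh theorem. We prove both results from scratch, using only formal Laurent series, symmetric polynomials and the binomial series. One elementary estimate replaces the structure theory of approximate roots.

## 1. Introduction

All homomorphisms are $K$-algebra homomorphisms. A *retraction* of $K[x,y]$ is an idempotent endomorphism, and its image is a *retract*. The main theorem of Shpilrain and Yu [SY, Theorem 1.1] is the following.

**Theorem 1.** *Let $K$ be a field of characteristic $0$, let $p\in K[x,y]$ be nonconstant, and let $\pi$ be a retraction onto $K[p]$. There is an automorphism $\psi$ of $K[x,y]$ such that*
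$$\psi(p)=x+yq\quad\text{for some } q\in K[x,y].$$
*Moreover, $\psi$ can be chosen so that the retraction $\psi\pi\psi^{-1}$ onto $K[\psi(p)]$ is $x\mapsto x+yq,\ y\mapsto 0$.*

The proof in [SY] is a short reduction to the Abhyankar–Moh theorem [AM2], proved independently over $\mathbb C$ by Suzuki [Su].

**Theorem 2.** *Let $K$ be a field, and let $f,g\in K[t]$ have degrees $n,m\ge1$, not both divisible by the characteristic of $K$. If $K[f,g]=K[t]$, then $n\mid m$ or $m\mid n$.*

Conversely, every embedded line in the plane is the image of a retraction of the plane, and Theorem 1 straightens it. So the real task in simplifying Theorem 1 is to simplify the proof of Theorem 2.

### Previous proofs

The known proofs of Theorem 2 fall into three groups.

* **Approximate roots.** The original method [AM1, AM2] was simplified by Gwoździewicz and Płoski [GP]; see also [PP]. It uses the characteristic sequence of the branch at infinity, the structure of its semigroup, and iterated Tschirnhausen transformations.
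* **Standard bases.** The proofs of Richman [Ri], Kang [Kan] and Makar-Limanov [ML] are elementary. The one in [ML] builds a tower of auxiliary elements by a reduction algorithm and proves that the algorithm terminates. A further induction excludes negative powers of $f$.
* **Topology and surface theory.** Rudolph [Ru] uses knot theory. Gurjar [G] and Palka [Pa] use algebraic surfaces, and Palka calls Gurjar's proof the easiest he knows. Kaliman [Kal] starts from the Lin–Zaidenberg theorem. Several of these proofs are short, but they rest on substantial theories.

### What is new

The contribution is the proof in Sections 2 and 3. We bound a single approximate root directly, using the fact that divided differences preserve a bound on Taylor coefficients. This shows that two conjugates of $g$ cannot be too close, and a one-line count gives Theorem 2.

The proof needs no characteristic sequence, semigroup, standard basis, Tschirnhausen iteration or tower of auxiliary polynomials. It uses no topology or surface theory.

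Several ingredients are classical. Approximate roots, and the idea of exploiting their polynomial coefficients, come from [AM1, AM2]. Their description as polynomial parts of Laurent series appears in work of Moh, who also studied them over valued fields ([Mo], cited here through [PP]). Inequality (3) below is a form of the Abhyankar–Moh inequality, so what is new is its proof. Step 2 is a standard discriminant computation; compare [EY]. The reduction in Section 4 is that of [SY].

Sections 2–4 are the complete proof of Theorem 1. An independent appendix proves the result on Jacobian maps that is also announced in the abstract of [SY].

## 2. The estimate

Let $L=K((1/t))$. For $h\in L$, let $\deg h$ be the largest exponent of $t$ occurring in $h$, with $\deg 0=-\infty$. Put
$$\mathcal O=K[[1/t]]=\{h\in L:\deg h\le0\}.$$
For $S\in L((1/Y))$, let $[S]_+\in L[Y]$ be the result of deleting the negative powers of $Y$.

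Let $e\geq 1$ be an integer invertible in $K$. There is a unique series $(1+X)^{1/e}\in 1+XK[[X]]$ whose $e$-th power is $1+X$. Hence a monic $F\in L[Y]$ of degree $eN$ has a unique $e$-th root $F^{1/e}=Y^N+\cdots$ in $L((1/Y))$. The *approximate root*
$$Q=[F^{1/e}]_+$$
is monic of degree $N$ in $Y$. Its coefficients are polynomials over $K$ in the coefficients of $F$.

The following lemma bounds $Q$ when the roots of $F$ form $N$ clusters of size $e$.

**Lemma.** *Let $F=\prod_{i=1}^N\prod_{j=1}^e(Y-y_{ij})$ with $y_{ij}\in L$. Suppose that $c\in\mathbb Z$ and $z_1,\dots,z_N\in L$ satisfy*
$$\deg(y_{ij}-z_i)\le c\ \text{ for all } i,j,\qquad \deg(z_i-z_k)\ge c\ \text{ for } i\ne k.$$
*Then*
$$\deg Q(z_1)\le M:=c+\max_i\sum_{k\ne i}\deg(z_i-z_k).$$

*Proof.* Put $w_i=(Y-z_i)/t^c$. For $k\ne i$ we have
$$w_k=a_{ik}+w_i,\qquad\text{where } a_{ik}=(z_i-z_k)/t^c \text{ and } a_{ik}^{-1}\in\mathcal O.$$
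Call $A\in L[Y]$ *small* if, for every $i$, all coefficients of $A$ as a polynomial in $w_i$ have degree at most $M$. The small polynomials form an $\mathcal O$-module. The constant coefficient of $A$ with respect to $w_i$ is $A(z_i)$, so it suffices to show that $Q$ is small.

(a) *The polynomial $P=\prod_k(Y-z_k)$ is small.* Indeed, for every $i$,
$$P=\Big(t^c\prod_{k\ne i}(z_i-z_k)\Big)\cdot w_i\prod_{k\ne i}(1+a_{ik}^{-1}w_i).$$
The first factor has degree at most $M$, and the rest lies in $\mathcal O[w_i]$.

(b) *If $A$ is small, so is $D_kA=(A-A(z_k))/w_k$.* The numerator is small, because $\deg A(z_k)\le M$. In the variable $w_k$, division by $w_k$ only shifts the coefficients. In a variable $w_i$ with $i\ne k$, it is multiplication by
$$a_{ik}^{-1}(1+a_{ik}^{-1}w_i)^{-1}\in\mathcal O[[w_i]].$$
Both operations preserve the bound $M$ on the degrees of the coefficients.

(c) *$Q$ is small.* For every $S\in L((1/Y))$ we have $[S/w_k]_+=D_k[S]_+$. By (a) and (b), the polynomial $[Pw_1^{-r_1}\cdots w_N^{-r_N}]_+$ is therefore small for all $r_1,\dots,r_N\ge0$.

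Put $b_{ij}=(y_{ij}-z_i)/t^c\in\mathcal O$, so that $Y-y_{ij}=(Y-z_i)(1-b_{ij}/w_i)$. In $L((1/Y))$ we get
$$F^{1/e}=P\prod_{i,j}(1-b_{ij}/w_i)^{1/e}=\sum_{r_1,\dots,r_N\ge0}\beta_r\,Pw_1^{-r_1}\cdots w_N^{-r_N},\qquad \beta_r\in\mathcal O.$$
Terms with $r_1+\dots+r_N>N$ have no polynomial part. Thus $Q$ is a finite $\mathcal O$-linear combination of small polynomials. ∎

## 3. Proof of Theorem 2

By symmetry, assume that $n$ is invertible in $K$. We may also assume that $K$ is algebraically closed, $f$ is monic, and $n\ge2$.

**Step 1. The conjugates of $g$.** Put
$$s=t\,(f/t^n)^{1/n}=t+\text{lower terms}.$$
Then $f=s^n$ and $L=K((1/s))$, and the degree in $s$ equals the degree in $t$. The group of $n$-th roots of unity $\zeta$ acts on $L$ by $s\mapsto\zeta s$. Write $h_\zeta$ for the image of $h$. This action preserves degrees and fixes $f$.

The elements $t_\zeta=\zeta t+\cdots$ are distinct and satisfy $f(t_\zeta)=f(t)$. Hence
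$$f(T)-f(t)=\prod_\zeta(T-t_\zeta).\tag{1}$$
Since $g_\zeta=g(t_\zeta)$, the theorem on symmetric polynomials gives
$$F(Y):=\prod_\zeta(Y-g_\zeta)\in K[f][Y].$$

**Step 2. The product of the differences has degree less than $n$.** By hypothesis, $t=H(f,g)$ for a polynomial $H$ over $K$. Write $H(X,Y)-H(X,Z)=(Y-Z)\,G(X,Y,Z)$. Then
$$t-t_\zeta=(g-g_\zeta)\,G(f,g,g_\zeta).$$
In particular $g_\zeta\ne g$ for $\zeta\ne1$, so the $n$ conjugates $g_\zeta$ are distinct. Multiplying over $\zeta\ne1$ and using (1), we get
$$f'(t)=\prod_{\zeta\ne1}(g-g_\zeta)\cdot\prod_{\zeta\ne1}G(f,g,g_\zeta).$$
Each product is a symmetric polynomial over $K[t]$ in the $t_\zeta$ with $\zeta\ne1$. These are the roots of the monic polynomial $(f(T)-f(t))/(T-t)\in K[t][T]$. So both products lie in $K[t]$, and
$$\Delta:=\sum_{\zeta\ne1}\deg(g-g_\zeta)\le\deg f'=n-1.\tag{2}$$

**Step 3. No difference is too small.** We claim that
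$$c:=\min_{\zeta\ne1}\deg(g-g_\zeta)\ \ge\ -\Delta.\tag{3}$$

The group permutes the roots of $F$ transitively and preserves degrees. So $c$ and $\Delta$ are unchanged if we measure the differences from any other root instead of $g$.

Call two roots equivalent if their difference has degree at most $c$. This is an equivalence relation preserved by the group. All classes therefore have the same size $e$, and $e\ge2$ by the definition of $c$. Write $n=eN$, and note that $e$ is invertible in $K$. Choose representatives $z_1=g,z_2,\dots,z_N$ of the classes.

The other $e-1$ roots $y$ in the class of $z_i$ satisfy $\deg(z_i-y)=c$. For $k\neq i$, the $e$ roots $y$ in the class of $z_k$ satisfy $\deg(z_i-y)=\deg(z_i-z_k)>c$. Hence, for every $i$,
$$\Delta=(e-1)c+e\sum_{k\ne i}\deg(z_i-z_k).$$
The Lemma applies with $M=(c+\Delta)/e$. For $Q=[F^{1/e}]_+$ it gives
$$\deg Q(g)\le (c+\Delta)/e.$$

Now $Q\in K[f][Y]$, so $Q(g)\in K[t]$. If $Q(g)$ were zero, all $n$ conjugates $g_\zeta$ would be roots of $Q$, which is monic of degree $N<n$. So $Q(g)$ is a nonzero polynomial in $t$, and $\deg Q(g)\ge0$. This proves (3).

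**Step 4. The count.** Let $d=\gcd(m,n)$. Exactly $n-d$ of the $\zeta$ satisfy $\zeta^m\ne1$. For these, $\deg(g-g_\zeta)=m$, because the leading term of $g_\zeta$ is $\zeta^m$ times that of $g$. The other $d-1$ terms of $\Delta$ are each at least $-\Delta$, by (3). Thus
$$\Delta\ge(n-d)m-(d-1)\Delta.$$
With (2), this gives $(n-d)m\le d\Delta<dn$, that is,
$$\Big(\frac nd-1\Big)\Big(\frac md-1\Big)<1.$$
Both factors are nonnegative integers, so $n=d$ or $m=d$. ∎

## 4. Proof of Theorem 1

Let $\varepsilon:K[x,y]\to K[t]$ be $\pi$ followed by the isomorphism $K[p]\to K[t]$ sending $p$ to $t$. Then $\varepsilon(p)=t$.

Among all pairs $(u,v)$ with $K[u,v]=K[x,y]$, choose one minimizing $\deg\varepsilon(u)+\deg\varepsilon(v)$. Here all constants, including $0$, count as having degree $0$. Note that $\varepsilon(u)$ and $\varepsilon(v)$ generate $K[t]$.

Suppose that both are nonconstant. By Theorem 2, after a swap, $\deg\varepsilon(v)=k\deg\varepsilon(u)$ for some integer $k\ge1$. Replacing $v$ by $v-\lambda u^k$ for a suitable $\lambda\in K$ lowers the sum, a contradiction.

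So one of $\varepsilon(u),\varepsilon(v)$ is constant, and the other has degree $1$. After an affine change of $(u,v)$, we have $\varepsilon(u)=t$ and $\varepsilon(v)=0$. Equivalently, $\pi(u)=p$ and $\pi(v)=0$.

Let $\psi$ be the automorphism with $\psi(u)=x$ and $\psi(v)=y$. Write $p=W(u,v)$, so that $\psi(p)=W(x,y)$. Applying $\varepsilon$ gives $t=W(t,0)$. Hence $\psi(p)=x+yq$ for some $q$. Finally, $\psi\pi\psi^{-1}$ sends $x$ to $\psi(p)$ and $y$ to $0$. ∎

**Remark.** Conversely, the map $x\mapsto x+yq,\ y\mapsto0$ fixes $x+yq$, so it is a retraction onto $K[x+yq]$ for every $q$.

Theorem 1 describes all retracts $R$ other than $K$ and $K[x,y]$, since Costa [C] showed that each has the form $K[p]$. His result follows quickly from the classical polynomial form of Lüroth's theorem [Sch, §1.2]:

> **(L)** A field between $K$ and $K(x,y)$ that has transcendence degree $1$ over $K$ and contains a nonconstant polynomial equals $K(p)$ for some polynomial $p$.

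Indeed, a retraction $\pi$ onto $R$ has nonzero kernel, so $\operatorname{Frac}R=K(p)$ by (L). Suppose $hb=a$ with $h\in K[x,y]$, $a,b\in R$ and $b\ne0$. Then $\pi(h)b=a$, so $h=\pi(h)\in R$. Thus $R=K(p)\cap K[x,y]$, which equals $K[p]$ by Bézout's identity in $K[p]$.

## Appendix. Jacobian maps with a nontrivial stable image

The following is [SY, Theorem 1.6 and Corollary 1.7], deduced there from theorems of Formanek and of Connell and Zweibel. As reported in [SY], Kraft [Kr] gave a geometric proof over $\mathbb C$. For completeness we give a short proof by the standard method of passing to the generic fibre, with no claim of novelty.

We use (L), the Riemann–Hurwitz formula, and Tsen's theorem that a smooth conic over $K(p)$ has a rational point when $K$ is algebraically closed.

**Theorem 3.** *Let $K$ have characteristic $0$, and let $\varphi$ be an endomorphism of $A=K[x,y]$ with Jacobian determinant in $K^*$. If $R=\bigcap_j\varphi^j(A)\ne K$, then $\varphi$ is an automorphism. In particular, this holds if $\varphi$ fixes a nonconstant polynomial.*

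*Proof.* We may assume that $K$ is algebraically closed. The map $\varphi$ is étale and injective, and it extends to $E=K(x,y)$. Put $\delta=[E:\varphi(E)]$.

If $\delta=1$ (Keller's classical case), write a nonzero $h\in A$ as $\varphi(a)/\varphi(b)$ with $a,b\in A$ coprime. An étale map has finite fibres, so $\varphi(a)$ and $\varphi(b)$ have finitely many common zeros and are coprime. Hence $\varphi(b)$ is constant and $h\in\varphi(A)$. It remains to rule out $\delta>1$.

Suppose $\delta>1$. Injectivity gives $\varphi(R)=R$. Let $k$ be the algebraic closure of $\operatorname{Frac}R$ in $E$. The fields $\varphi(k)\subseteq k$ have the same finite degree over $\operatorname{Frac}R$, so $\varphi(k)=k$. Thus $k\ne E$, and (L) gives $k=K(p)$ with $p\in A$. Since $\varphi(p)\in k\cap A=K[p]$ generates $k$, it has degree $1$ in $p$.

Let $B$ be the localization of $A$ at $K[p]\setminus\{0\}$. It is factorial, and it is the coordinate ring of a smooth, geometrically irreducible affine curve over $k$. Let $\gamma$ be the genus of this curve and $\nu\ge1$ its number of geometric points at infinity.

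The curve $\operatorname{Spec}\varphi(B)$ is conjugate to it under an automorphism of $k$, so it has the same $\gamma$ and $\nu$. Riemann–Hurwitz for the extension $\varphi(B)\subseteq B$ gives
$$2\gamma-2+\nu\ge\delta(2\gamma-2+\nu).$$
Hence $\gamma=0$ and $\nu\le2$. By Tsen's theorem, the completed curve is $\mathbb P^1_k$. A single closed point of degree $2$ at infinity would give $B$ class group $\mathbb Z/2$, so the points at infinity are rational. Therefore $B=k[u]$ or $B=k[u,u^{-1}]$.

If $B=k[u]$, then $\varphi(u)$ is a polynomial of degree $\delta$ in $u$. Étaleness makes its derivative a unit, contradicting $\delta>1$.

If $B=k[u,u^{-1}]$, let $v:B^*\to\mathbb Z$ record the exponent of $u$. Since $\varphi(u)\in k^*u^{\pm\delta}$, we have $|v(\varphi(b))|=\delta\,|v(b)|$ for $b\in B^*$. Let $\Sigma$ be the set of all divisors in $A$ of the polynomials $p-a$, $a\in K$. This set generates $B^*$, and $\varphi(\Sigma)\subseteq\Sigma$.

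By unique factorization, $B^*/k^*=\bigoplus_{a\in K}G_a$, where $G_a$ is the free abelian group on the prime factors of $p-a$, modulo the class of $p-a$. The group $G_a$ is zero exactly when $p-a$ is irreducible. Since $B^*/k^*\cong\mathbb Z$, exactly one $p-a$ is reducible. So $|v|$ attains a positive maximum on $\Sigma$. Applying $\varphi$ to an element attaining it contradicts $\delta>1$. ∎
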